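\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand\ep{\varepsilon}
\newcommand\rr{\mathbb{R}}
\newcommand\cC{\mathcal{C}}
\newcommand\Da{\partial_t^\alpha}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Blow-up for fractional wave equations]{Finite time blow-up for uniformly elliptic quasilinear fractional wave equations in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a classical solution of the scalar equation $\partial_t^\alpha u=\partial_x\sigma(x,u_x)$ on an interval can develop an unbounded gradient in finite time, although $\sigma$ is smooth and independent of time, $\sigma_p$ lies between two positive constants, and the data are smooth. The construction works whenever $\sin(\pi\alpha/2)<2\alpha-3$, in particular for every $\alpha\in[1.72,2)$. For $\alpha<4/3$, a gradient bound depending only on the ellipticity excludes such examples.
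\end{abstract}
\maketitle

\section{Introduction}

We study the large-data regularity problem for the quasilinear fractional wave equation
\begin{equation}\label{eq}
\Da u=\partial_x\,\sigma(x,u_x)\quad\text{in}\quad(0,T)\times\Omega,
\end{equation}
where $\Omega$ is a bounded interval, $u$ is real valued and vanishes on $\partial\Omega$, and $\Da$ is the Caputo derivative of order $\alpha\in(1,2)$. The function $\sigma=\sigma(x,p)$ is smooth and satisfies $\delta\le\sigma_p\le\delta^{-1}$.

Equation \eqref{eq} describes an inhomogeneous viscoelastic bar with power-law memory. Indeed, for an initially unstressed bar it reads $u_{tt}=\partial_x\partial_t^{2-\alpha}\sigma(x,u_x)$. See \cite{Mainardi,Pruss} for such models. At $\alpha=1$ the equation is uniformly parabolic, and at $\alpha=2$ it is hyperbolic and shocks form. For every $\alpha<2$ its linearizations are parabolic in the sense of \cite{Pruss}, which suggests that solutions should stay smooth.

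The linear theory is well developed. Mixed-norm estimates were proved in \cite{KKL} for coefficients that are continuous in $x$ and piecewise continuous in $t$, and weighted estimates can be found in \cite{Park}. Dong and Liu \cite{DL} obtained weighted estimates and solvability for coefficients with small mean oscillation in $(t,x)$. In \eqref{eq} the leading coefficient is $\sigma_p(x,u_x)$, so these theorems are available as long as $u_x$ has a modulus of continuity. The main nonlinear question is whether the equation itself supplies one. For orders below one, Zacher \cite{Zacher} answered the corresponding question for a class of quasilinear equations by a De Giorgi--Nash type estimate.

For $\alpha>1$ much less is known. Londen \cite{Londen} treated small data. For $\sigma=\sigma(p)$ and large data, Gripenberg \cite{G1,G2} obtained global strong solutions for $\alpha\le4/3$ and global weak solutions for $\alpha\le3/2$. See also \cite{G3}, and \cite{Engler} for several dimensions. Cl\'ement, Londen, and Simonett \cite{CLS} developed the local theory and conjectured that, for $\sigma=\sigma(p)$, global smooth solutions exist for all $\alpha<2$. We refer to these papers for their exact hypotheses. None of their results is used in our proofs.

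Here we prove that global regularity is false for inhomogeneous bars. If $\sin(\pi\alpha/2)<2\alpha-3$, that is, if $\alpha>\alpha_*=1.715\ldots$, then there is a smooth uniformly elliptic $\sigma(x,p)$ for which the solution of \eqref{eq} with $u(0,x)=0$ and $u_t(0,x)=\sin x$ satisfies
\[
u_x(t,0)\ge(T-t)^{-\nu}\quad\text{as}\quad t\uparrow T
\]
for some $\nu>0$. There is no external force, and the material is passive in the sense of the energy inequality \eqref{energy}. We are not aware of an earlier published example of singularity formation for a uniformly elliptic equation of the form \eqref{eq}. We also show that no such example exists for $\alpha<4/3$, however $\sigma$ depends on $x$. Our construction uses the dependence on $x$ in an essential way, so it does \emph{not} settle the conjecture of \cite{CLS} for $\sigma=\sigma(p)$. It does show that a proof of that conjecture must use the homogeneity of the bar, and not only monotonicity and energy dissipation.

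In the proof we construct the motion first and read off $\sigma$ afterwards. This device is classical for elliptic and parabolic systems \cite{DG,Mooney}, and the accumulation of modifications on shrinking time intervals goes back to \cite{CDS}. For a scalar law that does not depend on time, the device is very restricted. At a fixed $x$ we may choose the slope $\sigma_p$ only while the strain $u_x$ takes values that it has not taken before. During such a phase the velocity $u_t$ is monotone in $x$, so it is not amplified. Amplification requires unloading, and unloading must retrace the law already chosen.

We resolve this with two time scales. A slow stretching first moves a small piece of the bar into a new range of strains, on which we make the law linear with slope about $\ep^2+x^2$. A fast oscillation then runs inside this range. As in a tapered whip, its velocity grows by a factor $\ep^{-\theta}$ between $|x|\sim1$ and $|x|\sim\ep$, where $\theta$ is close to $(1-\sin(\pi\alpha/2))/2$. At the end of the last swing, the tip is being stretched beyond all its earlier strains, and the procedure can start again there. One cycle shrinks lengths by $\ep^\alpha$ and times by $\ep^2$, and multiplies the strain scale by $\ep^{2-\alpha-\theta}$. Thus we need $\theta>2-\alpha$. The memory of the earlier cycles is removed exactly by solving a linear equation.

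Section \ref{s2} contains the notation and the statements. In Section \ref{s3} we construct the fast and slow motions and the corrector. In Section \ref{s4} we combine them into one cycle, which is iterated in Section \ref{s5}. The gradient bound for $\alpha<4/3$ is proved in Section \ref{s6}, and uniqueness in Appendix \ref{sA}.

\section{Notation and Main Results}\label{s2}

For $\beta>0$ and $\alpha\in(1,2)$, let
\[
I^\beta g(t)=\frac1{\Gamma(\beta)}\int_{-\infty}^t(t-s)^{\beta-1}g(s)\,ds,\qquad \Da g=I^{2-\alpha}g''.
\]
For a function given on $[0,T)$ the integrals start at $0$. For $\Da g$ this amounts to extending $g$ by $g(0)+tg'(0)$ for $t<0$. We have $\Da I^\alpha g=g$ if $g$ is smooth and vanishes near $-\infty$, and
\begin{equation}\label{exp}
\Da e^{\omega t}=\omega^\alpha e^{\omega t}\quad\text{for}\quad\re\omega>0.
\end{equation}
Suppose that $g$ is bounded, $g'$ is absolutely continuous and tends to zero at $-\infty$, and $g=0$ on $[t_1,\infty)$. Then two integrations by parts give
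\begin{equation}\label{tail}
\Da g(t)=\frac1{\Gamma(-\alpha)}\int_{-\infty}^{t_1}(t-s)^{-1-\alpha}g(s)\,ds\quad\text{for}\quad t>t_1.
\end{equation}

\begin{assumption}[$\delta$]\label{ass}
We have $\sigma\in C^\infty(\rr^2)$, $\sigma(x,0)=0$, and $\delta\le\sigma_p(x,p)\le\delta^{-1}$ for all $(x,p)\in\rr^2$.
\end{assumption}

From now on $\Omega=(-\pi,\pi)$. A \emph{classical solution} on $[0,T)$ is a function $u\in C^2([0,T)\times\overline\Omega)$, with $u_{txx}$ continuous on the same set, that satisfies \eqref{eq} and vanishes on $\partial\Omega$. It is determined by $u(0,\cdot)$ and $u_t(0,\cdot)$; see Lemma \ref{uniq}.

\begin{theorem}\label{main}
Let $\alpha\in(1,2)$ satisfy
\begin{equation}\label{cond}
\sin(\pi\alpha/2)<2\alpha-3,
\end{equation}
let $0<\nu<\big(2\alpha-3-\sin(\pi\alpha/2)\big)/4$, and let $T=1/2$. There exist $\delta\in(0,1)$ and $\sigma$ satisfying Assumption \ref{ass} $(\delta)$ such that the following holds. Equation \eqref{eq} has a unique classical solution $u$ on $[0,T)$ with
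\[
u(0,x)=0,\qquad u_t(0,x)=\sin x.
\]
It is smooth on $\big((0,T]\times\overline\Omega\big)\setminus\{(T,0)\}$, and
\begin{equation}\label{blow}
u_x(t,0)\ge(T-t)^{-\nu}\quad\text{for all $t<T$ close to $T$}.
\end{equation}
Moreover, $\sigma(x,p)=p$ if $|x|\ge1$ or $p\le0$.
\end{theorem}

Condition \eqref{cond} is equivalent to $\alpha>\alpha_*$ for a number $\alpha_*\in(1.715,1.716)$. In the example, the derivative $\sigma_x$ is not claimed to satisfy any growth condition as $p\to\infty$. The next theorem shows that this freedom alone cannot produce blow-up. Its range of $\alpha$ is the one found by Gripenberg; the point here is that no regularity in $x$ enters the constant.

\begin{theorem}\label{main2}
Let $\alpha\in(1,4/3)$ and $T\in(0,\infty)$, and let $\sigma$ satisfy Assumption \ref{ass} $(\delta)$. Any classical solution on $[0,T)$ with $u(0,\cdot)=0$ and $u_t(0,\cdot)=u_1$ satisfies
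\[
\sup_{[0,T)\times\Omega}|u_x|\le N\|u_1\|_{L_2(\Omega)},\qquad N=N(\alpha,\delta,T).
\]
\end{theorem}

We do not know what happens for $4/3\le\alpha\le\alpha_*$.

\begin{remark}
Let $u$ be the solution in Theorem \ref{main}. Then
\[
y(t,x)=\int_0^xu(t,\xi)\,d\xi+I^\alpha\big[\sigma(0,u_x(\cdot,0))\big](t)
\]
solves $\Da y=\sigma(x,y_{xx})$, and $v=u_x$ solves $\Da v=(\sigma(x,v))_{xx}$. Hence interior bounds for $y_{xx}$ and for $v$ fail for these two equations as well.
\end{remark}

\section{The Building Blocks}\label{s3}

In Sections \ref{s3}--\ref{s5} we assume \eqref{cond}, which is equivalent to
\[
\theta_0:=\frac{1-\sin(\pi\alpha/2)}2>2-\alpha.
\]
Fix a positive even function $A\in C^\infty(\rr)$ such that $A(\xi)=1$ for $|\xi|\le1/2$ and $A(\xi)=\xi^2$ for $|\xi|\ge1$. For small $\ep>0$, set
\[
a(x)=\ep^2A(x/\ep),\qquad \tau=\ep^{-1},\qquad L=\ep^{1-\alpha}.
\]
Then $a$ is comparable to $(\ep+|x|)^2$. The letters $N$ and $c$ denote positive constants which depend only on $\alpha$, the number $\zeta$ chosen below, and the fixed auxiliary functions. In particular, they do not depend on $\ep$.

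\subsection{The fast motion}
For $\lambda\in\mathbb C\setminus(-\infty,0]$, let $F_\lambda$ be the solution of
\[
AF_\lambda''=\lambda F_\lambda,\qquad F_\lambda(0)=1,\qquad F_\lambda'(0)=0.
\]
It is even. On $[1,\infty)$ it is a linear combination of the powers $\xi^{s_\pm(\lambda)}$, where $s_\pm(\lambda)=(1\pm\sqrt{1+4\lambda})/2$ and the root has positive real part.

\begin{lemma}\label{zeta}
For any $\theta_1<\theta_0$ there exist $\theta\in(\theta_1,1/2)$ and $\zeta\in\mathbb C$ with $\re\zeta>0$ such that $F=F_{\zeta^\alpha}$ satisfies
\begin{equation}\label{Fb}
|F(\xi)|+(1+|\xi|)|F'(\xi)|\le N(1+|\xi|)^{1-\theta}.
\end{equation}
\end{lemma}
\begin{proof}
Inequality \eqref{Fb} holds with $\theta=1-\re s_+(\zeta^\alpha)<1/2$. Let $\varphi=\pi\alpha/2$ and $\zeta_0=i(|\cos\varphi|/2)^{1/\alpha}$. Then
\[
1+4\zeta_0^\alpha=1-2e^{i\varphi}\cos\varphi=e^{i(2\varphi-\pi)},
\]
so that $\re s_+(\zeta_0^\alpha)=(1+\sin\varphi)/2=1-\theta_0$. It suffices to take $\zeta=\zeta_0+\eta$ with a small $\eta>0$.
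\end{proof}

We fix such $\zeta$ and $\theta$ with $\theta>2-\alpha$, and write $\eta=\re\zeta$. Let $G=F_{\eta^\alpha}$ and $\mu=s_+(\eta^\alpha)>1$. The function $G$ is positive, even, and strictly convex, and $s_-(\eta^\alpha)<0$. Hence $G$ is comparable to $(1+|\xi|)^\mu$, and $|G'|\le N(1+|\xi|)^{\mu-1}$. Define
\[
Y_1=\ep^{1-\theta}\re\big(\zeta^{1-\alpha}e^{\zeta t}F(x/\ep)\big),\qquad Y_2=\ep^\mu e^{\eta t}G(x/\ep).
\]

\begin{lemma}\label{Y}
There is a constant $B>0$, independent of $\ep$, such that $Y=Y_1+BY_2$ satisfies $\Da Y=aY_{xx}$ and
\begin{align}
|Y|+|Y_t|+|Y_{tt}|+|\Da Y|&\le Ne^{\eta t}\quad\text{for}\quad|x|\le3,\label{Y1}\\
|Y_x|+|Y_{xx}|\le Ne^{\eta t},\qquad \Da Y&\ge0\quad\text{for}\quad1/2\le|x|\le3.\label{Y2}
\end{align}
\end{lemma}
\begin{proof}
The equation follows from \eqref{exp}, and the upper bounds from the estimates of $F$ and $G$. For $1/2\le|x|\le3$ we have $|\Da Y_1|\le Ne^{\eta t}$ and $\Da Y_2=\eta^\alpha Y_2\ge ce^{\eta t}$. Take $B=N/c$.
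\end{proof}

The strain produced by $Y_1$ near $x=0$ will be a multiple of
\[
h(t,\xi)=\re\big(e^{\zeta t}F(\xi)\big),\qquad\xi=x/\ep.
\]
The next lemma says that near $t=0$ this function is increasing and exceeds all its earlier values.

\begin{lemma}\label{h}
There is $c_0\in(0,1/2)$ such that, for $|\xi|\le c_0$ and $t\in[-c_0,0]$,
\[
|F(\xi)|\le2,\qquad|h_t(t,\xi)-\eta|\le\eta/4,\qquad h(s,\xi)\le h(t,\xi)\ \text{ for all } s\le t.
\]
\end{lemma}
\begin{proof}
We have $F(0)=h(0,0)=1$ and $h_t(0,0)=\eta$. Choose $d>0$ such that the first two inequalities hold on $[-d,0]\times[-d,d]$. On this set $h$ increases in $t$. For $s\le-d$ we have $h(s,\xi)\le e^{-\eta d}|F(\xi)|$, and this is less than $h(t,\xi)$ if $(t,\xi)$ is close enough to $(0,0)$.
\end{proof}

\subsection{The slow motion}
Fix a nonnegative $g\in C_0^\infty((-6,-5))$ with $g\not\equiv0$, and let $K=\sum_{j\ge1}I^{j\alpha}g$. The series converges locally uniformly together with its derivatives. The sum $K$ is nonnegative, vanishes on $(-\infty,-6]$, is positive on $[-5,0]$, and satisfies $\Da K=K+g$. Hence $k(t)=K(\ep t)$ vanishes for $t\le-6\tau$, and for $t\le0$,
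\begin{equation}\label{k}
\begin{gathered}
k\ge0,\qquad |k|+|k'|+|k''|\le N,\qquad0\le\Da k\le N\ep^\alpha,\\
k\ge c\quad\text{and}\quad\Da k=\ep^\alpha k\quad\text{on}\quad[-5\tau,0].
\end{gathered}
\end{equation}

\begin{lemma}\label{phi}
For small $\ep$ there is an even function $\phi\in C_0^\infty((-3L/4,3L/4))$ such that
\begin{enumerate}
\item[(a)] $0\le\phi\le NL$ and $-N/L\le\phi''\le N/\ep$ on $\rr$;
\item[(b)] $a\phi''\ge\ep^\alpha\phi\ge\ep$ for $|x|\le3$, and $a\phi''=\ep^\alpha\phi$ for $|x|\le1$;
\item[(c)] $\phi''\ge1$ for $2\le|x|\le3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a smooth even function $\rho$ with values in $[0,1]$ which vanishes unless $1<|x|<4$ and equals $1$ for $2\le|x|\le3$. Let $\Phi$ solve
\[
\Phi''=\ep^\alpha\Phi/a+\rho,\qquad\Phi(0)=L,\qquad\Phi'(0)=0.
\]
Then $\Phi$ is even and convex, and $\Phi\ge L$. For $0\le y\le x\le L$ we have $\Phi(y)\le L+y\Phi'(x)$. Since $\ep^\alpha L=\ep$, it follows that
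\[
\Phi'(x)\le3+\ep\int_0^L\frac{dy}{a}+\ep^\alpha\Phi'(x)\int_0^L\frac{y\,dy}{a}\le N+N\ep^\alpha\log(1/\ep)\,\Phi'(x).
\]
Thus $|\Phi'|\le N$, $\Phi\le NL$, and $0\le\Phi''\le N/\ep$ on $[-L,L]$. Let $\phi=\chi_0(x/L)\Phi$, where $\chi_0\in C_0^\infty((-3/4,3/4))$ is an even cutoff function with values in $[0,1]$ which equals $1$ on $[-1/2,1/2]$. Then $\phi''=\chi_0(x/L)\Phi''+O(1/L)$, and $\phi=\Phi$ for $|x|\le3$.
\end{proof}

\subsection{The corrector}
The following estimate is uniform in $\ep$, although $a$ degenerates as $\ep\to0$.

\begin{lemma}\label{Z}
Let $f\in C^\infty(\rr\times[-3,3])$ be even in $x$ and vanish for $t\notin(-3\tau,\tau)$. Suppose that $\Theta>0$ and $|\partial_t^jf|\le N_j\Theta\ep^ja(x)$ for all $j\ge0$. Then there is $Z\in C^\infty(\rr\times[-3,3])$, even in $x$ and vanishing for $t\le-3\tau$, such that
\[
\Da Z-aZ_{xx}=f.
\]
For $t\le0$ and $j=0,1,2$, it satisfies
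\begin{equation}\label{Zb}
|\partial_t^jZ|+|\partial_t^j\Da Z|+a|\partial_t^jZ_{xx}|\le N\Theta,
\end{equation}
where $N$ also depends on finitely many of the $N_j$.
\end{lemma}
\begin{proof}
For $\re\omega>0$ let $\hat f(\omega,x)=\int e^{-\omega t}f(t,x)\,dt$. Integrating by parts, we get
\begin{equation}\label{fhat}
|\hat f|/a\le4N_j\Theta\,\tau\,(\tau|\omega|)^{-j}e^{3\tau\re\omega}.
\end{equation}
Consider the problem $\omega^\alpha\hat Z-a\hat Z_{xx}=\hat f$ with $\hat Z(\omega,\pm3)=0$. Multiplying by $\overline{\hat Z}/a$ gives
\[
\omega^\alpha\int_{-3}^3\frac{|\hat Z|^2}a\,dx+\int_{-3}^3|\hat Z_x|^2\,dx=\int_{-3}^3\frac{\hat f}a\,\overline{\hat Z}\,dx.
\]
Since $|\arg\omega^\alpha|\le\pi\alpha/2<\pi$, the modulus of the left-hand side is at least $c\int|\hat Z_x|^2\ge c\sup_x|\hat Z|^2$. Therefore,
\begin{equation}\label{Zhat}
\sup_x|\hat Z|\le N\sup_x|\hat f|/a.
\end{equation}
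In particular, the problem has a unique solution, which is even in $x$ and analytic in $\omega$. Set
\[
Z(t,x)=\frac1{2\pi i}\int_{\re\omega=\ep}e^{\omega t}\hat Z(\omega,x)\,d\omega.
\]
By \eqref{fhat}, \eqref{Zhat}, and the equation for $\hat Z$, all $x$-derivatives of $\hat Z$ decay rapidly on this line. Hence $Z$ is smooth, and it solves the equation by \eqref{exp}. Moving the line to the right shows that $Z=0$ for $t\le-3\tau$. For $t\le0$, \eqref{fhat} and \eqref{Zhat} give $|\partial_t^jZ|\le N\Theta\ep^j$ and $|\partial_t^j\Da Z|\le N\Theta\ep^{\alpha+j}$. The bound for $a\partial_t^jZ_{xx}$ then follows from the equation.
\end{proof}

\section{One Cycle of the Construction}\label{s4}

Let $J=[-L,L]$, $\cC=[-7\tau,0]\times J$, and $N_*=3|\zeta|/\eta\ge3$. In this section $v$ plays the role of the strain $u_x$, and $m$ that of $\sigma_p$. The strain rate is denoted by $P$ and the rate of change of $\sigma(x,u_x)$ by $Q$.

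\begin{definition}\label{prep}
Let $v$ be a function on $(-\infty,0]\times J$, let $P=v_t$, and let $m\in C^\infty(\rr^2)$. The pair $(v,m)$ is \emph{prepared} if the following conditions hold.
\begin{enumerate}
\item[(A1)] The function $v$ is even in $x$ and smooth near $\cC$. The function $P$ and all its $x$-derivatives are bounded and continuous. The derivative $P_t$ is absolutely continuous in $t$ and vanishes for large $-t$, and $\sup_x|P_{tt}|$ is integrable in $t$.
\item[(A2)] We have $\ep^7\le m\le\ep^{-7}$ on $\rr^2$. In $\cC$ we have $m(x,v)=\ep^2$ and $\Da P=\ep^2P_{xx}$.
\item[(A3)] We have $L|P|\le N_*$ on $(-\infty,0]\times J$. In $\cC$ we have $1/2\le LP\le2$, $L|P_t|\le\ep$, and $L|P_{tt}|\le\ep^2$.
\item[(A4)] We have $v(t,x)\le v(-7\tau,x)$ for all $t\le-7\tau$ and $x\in J$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{cycle}
There are constants $c_1,\ep_0>0$ with the following property. Let $\ep\in(0,\ep_0]$ and
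\begin{equation}\label{scales}
r=c_0\ep^\alpha,\qquad\ell=r^{2/\alpha},\qquad M=c_1\ep^{2-\alpha-\theta}.
\end{equation}
For any prepared pair $(v,m)$ there exist $\tilde m\in C^\infty(\rr^2)$ and $W\in C^\infty((-\infty,0]\times\rr)$, with $W=0$ for $t\le-6\tau$ and for $|x|\ge3L/4$, such that
\[
\tilde v(t,x)=v(t,x)+\int_{-\infty}^tW_{xx}(s,x)\,ds
\]
has the following properties.
\begin{enumerate}
\item[(i)] $\tilde m(x,p)=m(x,p)$ if $|x|\ge L$, or if $x\in J$ and $p\le v(-7\tau,x)$.
\item[(ii)] $\tilde m(x,\tilde v)\,\tilde v_t=m(x,v)\,v_t+\Da W$ in $\cC$.
\item[(iii)] $\tilde v(t,x)\ge v(-7\tau,x)$ in $\cC$, and $\tilde v(t,x)\ge v(-7\tau,x)+1$ if $t\in[-\tau,0]$ and $|x|\le rL$.
\item[(iv)] The pair $v^*(t,x)=M^{-1}\tilde v(\ell t,rx)$, $m^*(x,p)=\tilde m(rx,Mp)$ is prepared.
\end{enumerate}
\end{proposition}

\begin{proof}
We use two parameters $\kappa_1,\kappa_2\in(0,1)$. They are chosen in this order, and then $\ep$ is taken small. The constants $N$ and $c$, and those implied by $O(\cdot)$, do not depend on $\kappa_1$, $\kappa_2$, $\ep$, or the pair $(v,m)$. Put
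\[
\Theta=\ep^\alpha/L=\ep^{2\alpha-1},
\]
and note that $\Theta/\ep\to0$ as $\ep\to0$.

{\em Step 1. Definition of $W$.}
Fix smooth cutoff functions $\chi$, $\psi$, and $\psi_1$ with values in $[0,1]$ as follows. The function $\chi(x)$ is even, equals $1$ for $|x|\le2$, and is supported in $(-3,3)$. The functions $\psi$ and $\psi_1$ are fixed functions of $\ep t$. The first vanishes for $t\le-5\tau$ and equals $1$ for $t\ge-4\tau$. The second is supported in $(-3\tau,\tau)$ and equals $1$ on $[-2\tau,0]$.

Let $Q=\ep^2P$ in $\cC$, and
\[
R(t,x)=\int_0^x(x-y)P(t,y)\,dy,\qquad H=I^\alpha\big(\psi\,Q(\cdot,0)\big).
\]
Then $R_{xx}=P$. Since $Q$ is even in $x$, (A2) gives
\begin{equation}\label{DR}
\Da R(t,x)=Q(t,x)-Q(t,0)\quad\text{in}\quad\cC.
\end{equation}
By (A3), $|H|\le N\tau^\alpha\ep^2/L=N\ep$. For $|x|\le3$, define
\[
f=-\psi_1\,\Da\big[(1-\psi)(R-\kappa_2Y)\big],
\]
where the function in brackets is extended by zero for $t>0$. That function vanishes for $t\ge-4\tau$. By (A3) and \eqref{Y1}, it is bounded by
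\[
Nx^2/L+Ne^{-4\eta\tau}\le Na(x)/L.
\]
Hence, by \eqref{tail} and (A1), $f$ is smooth and $|\partial_t^jf|\le N_j\Theta\ep^ja$ for all $j$. Let $Z$ be given by Lemma \ref{Z}, and set
\begin{equation}\label{W}
W=\kappa_1k(t)\phi(x)+\chi(x)\big[\psi\,(\kappa_2Y-R)-H+Z\big].
\end{equation}
This function is smooth, even in $x$, and has the required support. We write
\[
\tilde P=\tilde v_t=P+W_{xx},\qquad\tilde Q=Q+\Da W.
\]
By (A2), $\Da\tilde P=\tilde Q_{xx}$ in $\cC$.

{\em Step 2. The linear phase.}
We claim that
\begin{equation}\label{lin}
\tilde Q=a\tilde P\quad\text{in}\quad[-2\tau,0]\times[-1,1].
\end{equation}
On this set $\chi=\psi=\psi_1=1$. Using \eqref{k} and \eqref{DR}, we find
\begin{align*}
\tilde P&=\kappa_1k\phi''+\kappa_2Y_{xx}+Z_{xx},\\
\tilde Q&=\kappa_1\ep^\alpha k\phi+\Da R+\Da\big[\psi(\kappa_2Y-R)\big]+\Da Z\\
&=\kappa_1\ep^\alpha k\phi+\kappa_2\Da Y-f+\Da Z.
\end{align*}
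Now \eqref{lin} follows from Lemmas \ref{Y}, \ref{phi}\,(b), and \ref{Z}.

{\em Step 3. The monotone phase.}
Let $\Sigma=\{(t,x)\in\cC:\ t\le-\tau\text{ or }|x|\ge1/2\}$. We claim that
\begin{equation}\label{mono}
\ep^3\le\tilde P\le\ep^{-3},\qquad\ep^3\le\tilde Q\le\ep^{-3}\qquad\text{in}\quad\Sigma.
\end{equation}
Let $\cC_1=[-5\tau,0]\times[-3,3]$. In $\cC\setminus\cC_1$ we have $W=\kappa_1k\phi$. By \eqref{k} and Lemma \ref{phi}\,(a), on this set
\[
\tilde Q\ge Q\ge\frac{\ep^2}{2L},\qquad\tilde P\ge\frac1{2L}-\frac{N\kappa_1}L\ge\frac1{4L},
\]
where the last inequality fixes $\kappa_1$. The same bounds on $k$ and $\phi$ give $\tilde P+\tilde Q\le N/\ep$ there.

Next we work in $\cC_1$. By (A3), $Q$ and $\Da H$ are $O(\Theta)$. Also $|\partial_t^2(\psi R)|\le N\ep^2/L$, so that $|\Da(\psi R)|\le N\tau^{2-\alpha}\ep^2/L=N\Theta$. By \eqref{Y1}, both $\Da[(1-\psi)Y]$ and $(1-\psi)\Da Y$ are $O(e^{-4\eta\tau})$. Together with \eqref{Zb}, these bounds give
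\begin{align}
\tilde Q&=\kappa_1\ep^\alpha k\phi+\kappa_2\chi\,\Da Y+O(\Theta)&&\text{for }|x|\le3,\label{e1}\\
a\tilde P&=(1-\psi)aP+\kappa_1ka\phi''+\kappa_2\Da Y+O(\Theta)&&\text{for }|x|\le2,\label{e2}\\
\tilde P&=P+\kappa_1k\phi''+O(\kappa_2+L^{-1}+\ep)&&\text{for }2\le|x|\le3.\label{e3}
\end{align}
For \eqref{e3} we also used \eqref{Y2}, the bound for $H$, and the bound $|Z_x|\le N\Theta$ on $2\le|x|\le3$, which follows from \eqref{Zb} by interpolation.

In $\Sigma\cap\cC_1$ we have $\Da Y\ge-Ne^{-\eta\tau}$ by Lemma \ref{Y}. Moreover, $P>0$ and $k\ge c$. By Lemma \ref{phi}\,(b), the right-hand sides of \eqref{e1} and \eqref{e2} are at least $c\kappa_1\ep$ on this set when $\ep$ is small. By Lemma \ref{phi}\,(c), the right-hand side of \eqref{e3} is at least $c\kappa_1$ if $\kappa_2/\kappa_1$ and $\ep$ are small. The same three formulas give $\tilde P+\tilde Q\le N\ep^{-2}$. Since $\ep^2/L=\ep^{1+\alpha}$ and $\alpha<2$, we obtain \eqref{mono} for small $\ep$.

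{\em Step 4. The oscillation stays in the new range.}
Let $|x|\le1$ and $t\in[-\tau,0]$. By \eqref{lin}, \eqref{e1}, and \eqref{Y1},
\begin{equation}\label{stay}
\begin{aligned}
a(x)\big(\tilde v(t,x)-\tilde v(-2\tau,x)\big)&=\int_{-2\tau}^t\tilde Q(s,x)\,ds\\
&\ge c\kappa_1-N\kappa_2-N\Theta\tau\ge c\kappa_1/2,
\end{aligned}
\end{equation}
provided that $\kappa_2/\kappa_1$ and $\ep$ are small. We now fix $\kappa_2$. Property (iii) follows from \eqref{mono} and \eqref{stay}, because $a=\ep^2$ for $|x|\le rL=c_0\ep$.

{\em Step 5. Definition of $\tilde m$.}
By \eqref{mono}, the map $(t,x)\mapsto(x,\tilde v(t,x))$ is injective on $\Sigma$ and has a smooth inverse. Thus the formula $n(x,\tilde v)=\tilde Q/\tilde P$ defines a smooth function $n$ on its image, with values in $[\ep^6,\ep^{-6}]$. Since $W=0$ for $t\le-6\tau$, we have
\[
n=\ep^2=m\quad\text{for}\quad v(-7\tau,x)\le p\le v(-6\tau,x).
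\]
By \eqref{lin}, we also have $n=a(x)$ for $|x|\le1$ and $\tilde v(-2\tau,x)\le p\le\tilde v(-\tau,x)$. Hence the function
\[
m_1(x,p)=\begin{cases}
m(x,p),&p\le v(-7\tau,x),\\
n(x,p),&v(-7\tau,x)\le p\le\tilde v(-\tau,x),\\
a(x),&p\ge\tilde v(-\tau,x),
\end{cases}
\]
is smooth in the strip $|x|<1$.

For $1/2<|x|<L$, let $m_2=m$ when $p\le v(-7\tau,x)$, and let $m_2=n$ when $v(-7\tau,x)\le p\le\tilde v(0,x)$. We extend $m_2$ above the graph $p=\tilde v(0,x)$ as a smooth function with values in $[\ep^7,\ep^{-7}]$. To do so, take any smooth extension of $n$ across the graph and interpolate it with a constant in a thin layer. For $|x|>3L/4$, let $m_3=m$.

Each $m_i$ takes values in $[\ep^7,\ep^{-7}]$ and satisfies $m_i(x,\tilde v)\tilde P=\tilde Q$ at those points of $\cC$ for which $x$ lies in its domain. For $m_1$ and $t\ge-\tau$ this follows from \eqref{lin} and \eqref{stay}. For $m_3$ it holds because $W=0$ there. In the other cases it is the definition of $n$. Let $\vartheta_1,\vartheta_2,\vartheta_3$ be a smooth partition of unity on $\rr$ subordinate to the sets $\{|x|<1\}$, $\{1/2<|x|<L\}$, and $\{|x|>3L/4\}$. Then
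\[
\tilde m(x,p)=\sum_{i=1}^3\vartheta_i(x)\,m_i(x,p)
\]
satisfies (i), (ii), and $\ep^7\le\tilde m\le\ep^{-7}$.

{\em Step 6. The new pair is prepared.}
Let $|x|\le rL=c_0\ep$, so that $a(x)=\ep^2$. For $-4\tau\le t\le0$ we have
\begin{equation}\label{tip}
\tilde P=\kappa_2\ep^{-1-\theta}h_t(t,x/\ep)+P_1,\qquad P_1=\kappa_1k\phi''+\kappa_2B\,\partial_x^2Y_2+Z_{xx}.
\end{equation}
Recall that $0\le\partial_x^2Y_2\le N\ep^{\mu-2}e^{\eta t}$ and $\mu>1$. By \eqref{k}, Lemma \ref{phi}, and \eqref{Zb},
\begin{equation}\label{P1}
P_1\ge\ep^{-2}(c\kappa_1\ep-N\Theta)\ge0,\qquad|\partial_t^jP_1|\le N/\ep\quad\text{for}\quad j=0,1,2.
\end{equation}
For $t\le-4\tau$, it follows from \eqref{W}, (A3), and Lemmas \ref{Y} and \ref{phi} that $|\tilde P|\le N/\ep$.

Set $\Lambda=\kappa_2\eta\,\ep^{-1-\theta}$ and
\[
M=\ell L\Lambda=\kappa_2\,\eta\,c_0^{2/\alpha}\,\ep^{2-\alpha-\theta}.
\]
This defines $c_1$ in \eqref{scales}. The function $P^*=v^*_t$ satisfies
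\[
LP^*(t,x)=\tilde P(\ell t,rx)/\Lambda.
\]
The map $(t,x)\mapsto(\ell t,rx)$ sends $\cC$ into $[-7\ep,0]\times[-c_0\ep,c_0\ep]$, and we may assume that $7\ep\le c_0$.

Condition (A1) for $v^*$ is inherited from $v$ and $W$. On the image of $\cC$ we have $\tilde m(x,\tilde v)=a=\ep^2$ and $\Da\tilde P=\tilde Q_{xx}=\ep^2\tilde P_{xx}$. Since $\ell^\alpha=r^2$, this gives (A2).

By \eqref{tip} and \eqref{P1}, $\tilde P/\Lambda=h_t/\eta+O(\ep^\theta/\kappa_2)$ for $t\ge-4\tau$, while $\tilde P/\Lambda=O(\ep^\theta/\kappa_2)$ for $t\le-4\tau$. By Lemma \ref{h}, for small $\ep$ we get $1/2\le LP^*\le2$ in $\cC$, and $L|P^*|\le2|\zeta|/\eta+1\le N_*$ for all $t\le0$. In the same way, $L|\partial_t^jP^*|\le N\ell^j\le\ep^j$ in $\cC$ for $j=1,2$. Thus (A3) holds.

Finally, let $t_*=-7\tau\ell\in[-c_0,0]$. For $t\in[-\tau,t_*]$, Lemma \ref{h} and \eqref{P1} give
\[
\tilde v(t_*,x)-\tilde v(t,x)=\kappa_2\ep^{-1-\theta}\big(h(t_*,x/\ep)-h(t,x/\ep)\big)+\int_t^{t_*}P_1\,ds\ge0.
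\]
For $t\le-\tau$ we have $\tilde v(t,x)\le\tilde v(-\tau,x)$, by \eqref{mono} and (A4) for $v$. Hence $v^*$ satisfies (A4), which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

{\em Step 1. Parameters.}
The assumption on $\nu$ reads $2\nu<\theta_0+\alpha-2$. By Lemma \ref{zeta}, we can choose $\zeta$ so that $2\nu<\theta+\alpha-2$. By \eqref{scales},
\[
\nu_\ep:=\frac{\log M}{\log(1/\ell)}\to\frac{\theta+\alpha-2}2\quad\text{as}\quad\ep\to0.
\]
Fix $\ep\le\ep_0$ such that $7\ell<1$ and $\nu_\ep>\nu$. In particular, $M>1$.

{\em Step 2. The first solution.}
Let $e(t)=\sum_{j\ge0}(-t^\alpha)^j/\Gamma(\alpha j+1)$ for $t\ge0$, and $e(t)=1$ for $t<0$. Then $e\in C^1(\rr)$, and $\Da e=-e$ for $t>0$. The series is alternating with decreasing terms for $t\le T=1/2$, so $1/2\le e\le1$ on $(-\infty,T]$. The function
\[
u^0(t,x)=\sin x\int_0^te(s)\,ds
\]
is a classical solution for $\sigma^0(x,p)=p$ with the required data. For $r_0>0$, put
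\[
\ell_0=(\ep r_0)^{2/\alpha},\quad M_0=L\ell_0e(T),\quad r_n=r_0r^n,\quad\ell_n=\ell_0\ell^n,\quad M_n=M_0M^n.
\]
Then $\ell_n^\alpha=\ep^2r_n^2$ for all $n$. Let $t_n=T-7\tau\ell_n$ and $J_n=[-r_nL,r_nL]$.

We construct laws $\sigma^n$ and solutions $u^n$ on $[0,T]$, equal to $u^0$ for $t\le t_0$, such that
\begin{equation}\label{pair}
v^n(t,x)=M_n^{-1}u^n_x(T+\ell_nt,r_nx),\qquad m^n(x,p)=\ep^2\sigma^n_p(r_nx,M_np)
\end{equation}
is a prepared pair. For $n=0$ we have $m^0=\ep^2$ and
\[
Lv^0_t=e(T+\ell_0t)\cos(r_0x)/e(T).
\]
This function is positive, is at most $2$, and tends to $1$ in $C^2(\cC)$ as $r_0\to0$. Also, $e''$ is integrable on $(-\infty,T)$. Hence $(v^0,m^0)$ is prepared if $r_0$ is small. We fix such an $r_0$ with $r_0L\le1$ and $t_0>0$.

{\em Step 3. Induction.}
Given $u^n$ and $\sigma^n$, apply Proposition \ref{cycle} to $(v^n,m^n)$ to obtain $W$ and $\tilde m$. Define
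\begin{align*}
(u^{n+1}-u^n)(T+\ell_nt,r_nx)&=M_nr_n\int_{-\infty}^tW_x(s,x)\,ds,\\
\sigma^{n+1}(x,p)&=\ep^{-2}\int_0^p\tilde m(x/r_n,q/M_n)\,dq.
\end{align*}
Then $u^{n+1}=u^n$ unless $t>t_n$ and $x\in J_n$. By (iv), the pair \eqref{pair} with $n+1$ in place of $n$ is prepared.

We check the equation. By (A4), $u^n_x(t_n,x)\ge u^n_x(0,x)=0$ on $J_n$. Hence (i) gives
\begin{equation}\label{same}
\sigma^{n+1}(x,p)=\sigma^n(x,p)\quad\text{if $x\notin J_n$, or if $x\in J_n$ and $p\le u^n_x(t_n,x)$}.
\end{equation}
Let $z^n=\sigma^n(x,u^n_x)$. By \eqref{same} and (A4), $z^{n+1}=z^n$ unless $t>t_n$ and $x\in J_n$. On the remaining set we integrate (ii) in time. Altogether,
\[
(z^{n+1}-z^n)(T+\ell_nt,r_nx)=\ep^{-2}M_n\int_{-\infty}^t\Da W(s,x)\,ds.
\]
Since $\ell_n^\alpha=\ep^2r_n^2$, it follows that $\Da(u^{n+1}-u^n)=\partial_x(z^{n+1}-z^n)$. Thus $u^{n+1}$ solves \eqref{eq} with the law $\sigma^{n+1}$, and with the same initial and boundary data.

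{\em Step 4. The limit.}
By (iii), for every $n\ge0$,
\begin{equation}\label{grow}
\begin{aligned}
u^{n+1}_x(t,x)&\ge u^n_x(t_n,x)&&\text{on }[t_n,T]\times J_n,\\
u^{n+1}_x(t_{n+1},x)&\ge M_n&&\text{on }J_{n+1}.
\end{aligned}
\end{equation}
By \eqref{same} and \eqref{grow}, $\sigma^{n+1}=\sigma^n$ on the half plane $p\le M_{n-1}$ for $n\ge1$. Since $M_n\to\infty$, the sequence $\sigma^n$ is eventually constant on every compact set. Its limit $\sigma$ is therefore smooth. It satisfies Assumption \ref{ass} with $\delta=\ep^9$, and $\sigma(x,p)=p$ if $|x|\ge1$ or $p\le0$.

Similarly, $u^n$ is eventually constant on every compact subset of $([0,T]\times\overline\Omega)\setminus\{(T,0)\}$. Its limit $u$ equals $u^n$ for $t\le t_n$. Hence $u$ is a classical solution on $[0,T)$ for the law $\sigma$, and it has the stated smoothness. It is unique by Lemma \ref{uniq}.

Finally, let $t\in[t_n,t_{n+1}]$ with $n\ge1$. By \eqref{grow},
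\[
u_x(t,0)=u_x^{n+1}(t,0)\ge M_0M^{n-1},\qquad\text{while}\qquad T-t\ge7\tau\ell_0\ell^{n+1}.
\]
Since $M=\ell^{-\nu_\ep}$, we obtain $u_x(t,0)\ge c'(T-t)^{-\nu_\ep}$ with $c'>0$ independent of $n$. As $\nu_\ep>\nu$, this implies \eqref{blow}. \qed

\section{Proof of Theorem \ref{main2}}\label{s6}

We write $\|\cdot\|=\|\cdot\|_{L_2(\Omega)}$, $q=u_t$, $v=u_x$, and $z=\sigma(x,v)$. In this section $N=N(\alpha,\delta,T)$.

{\em Step 1. The energy inequality.}
This step is valid for all $\alpha\in(1,2)$. The equation gives $q-u_1=I^{\alpha-1}z_x$. Since $z(0,\cdot)=0$, we get $q_t=S_x$ with $S=I^{\alpha-1}z_t$. Hence, for $T'<T$,
\[
\frac12\|q(T')\|^2+\int_0^{T'}\!\!\int_\Omega v_tS\,dx\,dt=\frac12\|u_1\|^2.
\]
Extend $v$ and $z$ by zero for $t<0$, and by their values at $T'$ for $t>T'$. For $t\le T'$,
\[
S(t)=\frac{2-\alpha}{\Gamma(\alpha-1)}\int_{-\infty}^t\big(z(t)-z(s)\big)(t-s)^{\alpha-3}\,ds.
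\]
For fixed $x$, let
\[
D(t,s)=\int_{v(s)}^{v(t)}\big(\sigma(x,p)-z(s)\big)\,dp\ge\frac\delta2|v(t)-v(s)|^2.
\]
Then $\partial_tD=v_t(t)(z(t)-z(s))$, and $D$ is bounded and $O(|t-s|^2)$. Integrating by parts in $t\in(s,\infty)$, we find
\[
\int_0^{T'}v_tS\,dt=\frac{(2-\alpha)(3-\alpha)}{\Gamma(\alpha-1)}\iint_{s<t}\frac{D(t,s)}{(t-s)^{4-\alpha}}\,ds\,dt.
\]
Since $|z(t)-z(s)|\le\delta^{-1}|v(t)-v(s)|$, it follows that
\begin{equation}\label{energy}
\|q(T')\|^2+N^{-1}\iint_{\rr^2}\frac{\|z(t)-z(s)\|^2}{|t-s|^{4-\alpha}}\,ds\,dt\le\|u_1\|^2.
\end{equation}
The double integral is the square of a Sobolev--Slobodeckij seminorm in $t$ of order $(3-\alpha)/2\in(1/2,1)$. By the Sobolev embedding,
\begin{equation}\label{hold}
\|z(t)-z(s)\|\le N|t-s|^{1-\alpha/2}\|u_1\|\quad\text{for}\quad s,t\le T'.
\end{equation}
As $T'$ is arbitrary, \eqref{hold} and the bound $\|q(t)\|\le\|u_1\|$ hold up to time $T$.

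{\em Step 2. Interpolation.}
Take $\rho\in C_0^\infty((1,2))$ with integral one. For $b\in(0,T]$, let $\rho_b(t)=\rho(t/b)/b$ and $z_b=\rho_b*z$, where the convolution is in $t$. For $t<T$, the equation gives
\[
\partial_xz_b=\big(I^{2-\alpha}\rho_b'\big)*\big((q-u_1)1_{t>0}\big).
\]
The function $I^{2-\alpha}\rho'$ is smooth and $O(t^{-\alpha})$ at infinity, so $\|I^{2-\alpha}\rho_b'\|_{L_1(\rr)}\le Nb^{1-\alpha}$. Together with Step 1, this yields
\[
\|\partial_xz_b(t)\|\le Nb^{1-\alpha}\|u_1\|,\qquad\|z_b(t)-z_{b/2}(t)\|\le Nb^{1-\alpha/2}\|u_1\|.
\]
By the inequality $\sup_\Omega|g|^2\le N\|g\|(\|g\|+\|g'\|)$, we obtain
\[
\sup_\Omega|z_b(t)-z_{b/2}(t)|\le Nb^{1-3\alpha/4}\|u_1\|.
\]
We have $z_T(t)=0$ for $t<T$, and $z_b\to z$ as $b\to0$. Since $\alpha<4/3$, summing over $b=2^{-j}T$, $j\ge0$, gives $|z|\le N\|u_1\|$. Finally, $|u_x|\le\delta^{-1}|z|$. \qed

\appendix
\section{}\label{sA}

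\begin{lemma}\label{uniq}
Let $\alpha\in(1,2)$, and let $\sigma$ satisfy Assumption \ref{ass} $(\delta)$. Two classical solutions $u$ and $\bar u$ on $[0,T)$ with the same initial data coincide.
\end{lemma}
\begin{proof}
The difference $w=u-\bar u$ satisfies $\Da w=(bw_x)_x$, where
\[
b=\int_0^1\sigma_p(x,\bar u_x+sw_x)\,ds\ge\delta.
\]
The derivative $b_t$ is bounded on $[0,T']\times\Omega$ for each $T'<T$. Since $w_t(0,\cdot)=0$, the function $\Da w$ is the Caputo derivative of order $\alpha-1$ of $w_t$. The standard convexity inequality for such derivatives gives
\[
2\int_0^tw_t\,\Da w\,ds\ge I^{2-\alpha}(w_t^2)(t)\ge0.
\]
Multiplying the equation by $w_t$ and integrating, we therefore get
\[
\int_\Omega bw_x^2(t,x)\,dx\le\int_0^t\!\!\int_\Omega b_tw_x^2\,dx\,ds.
\]
By Gronwall's inequality, $w_x=0$. The boundary condition then gives $w=0$.
\end{proof}

\end{document}
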